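\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Homotopy adjunction and the square of the twist]{Homotopy adjunction and the square of the twist: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\act}{act}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\barA}{\bar{\mathcal{A}}}
\newcommand{\barB}{\bar{\mathcal{B}}}
\newcommand{\barhom}{\overline{\Hom}}
\newcommand{\modbar}[2]{#1\text{-}\overline{\mathbf{Mod}}\text{-}#2}
\newcommand{\bim}[2]{#1\text{-}#2}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\degzero}{\mathrm{deg.\,0}}

\theoremstyle{plain}
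\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $F$ be a DG-bimodule with a right adjoint $R$. Anno and Logvinenko proved that the complex $FR \to FRFR \to FR \to \Id$ lifts to a twisted complex over the bar category of bimodules whose convolution is the square of the twist of $F$, and proved a similar result for the co-twist. We give a short, self-contained proof, with closed formulas for the higher differentials. The lifts come from the universal property of the counit and from correcting one homotopy. The convolutions are found by a lemma on adjoint functors between triangulated categories. This lemma does not involve the higher differentials, so it shows that every lift has the same convolution.
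\end{abstract}

\maketitle

\section{Introduction}

A complex of objects in a triangulated category may have no convolution, or several. In a DG-enhancement \cite{BK} one works instead with twisted complexes, which carry the homotopies needed to single out a convolution. For functors between derived categories of DG-categories the natural enhancements are DG-bimodules \cite{Kel}, \cite{Toe}.

Let $\A$ and $\B$ be DG-categories and let $M$ be a $\B$-perfect $\A$-$\B$-bimodule. Write $F$ for $M$ viewed as a functor and $R$ for its dual over $\B$. Then $R$ is right adjoint to $F$, with a unit $\act$ and a counit $\tr$. The \emph{twist} and the \emph{co-twist} of $F$ are
\[
T=\Cone\bigl(FR\xrightarrow{\tr}\Id_\B\bigr),\qquad
C=\Cone\bigl(\Id_\A\xrightarrow{\act}RF\bigr)[-1].
\]
In \cite{AL} Anno and Logvinenko introduced the bar category of bimodules $\modbar{\A}{\B}$. Their main theorem \cite[Theorem 1.2]{AL}, proved there as Theorems 4.2 and 4.3, uses it to present $T^2$ and $C^2$ as convolutions of four-term twisted complexes. It implies that the $\mathbb{P}$-twist of a spherical functor is the square of its spherical twist \cite{ALP}, extending \cite[Prop.~2.9]{HT} and \cite[Ex.~4.2(3)]{Add}. We give a short proof of this theorem. The last sentence of the statement below is a strengthening which comes with our method.

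\begin{theorem}[cf.\ Theorems \ref{thm-lift} and \ref{thm-conv}]\label{thm-main}
There are explicit maps $\xi'$, $\xi$, $\upsilon$ of degree $-1$ and $\nu$ of degree $-2$ such that
\begin{equation}\label{eq-first}
\begin{tikzcd}[column sep=2.3cm]
FR \ar[r,"F\act R"] \ar[rr,bend right=16,dashed,"\xi'"'] &
FRFR \ar[r,"FR\tr-\tr FR"] &
FR \ar[r,"\tr"] &
\underset{\degzero}{\Id_\B}
\end{tikzcd}
\end{equation}
\begin{equation}\label{eq-second}
\begin{tikzcd}[column sep=2.3cm]
\underset{\degzero}{\Id_\A} \ar[r,"\act"] \ar[rr,bend right=16,dashed,"-\upsilon"'] \ar[rrr,bend left=18,dashed,"\nu"] &
RF \ar[r,"\act RF-RF\act"] \ar[rr,bend right=16,dashed,"\xi"'] &
RFRF \ar[r,"R\tr F"] &
RF
\end{tikzcd}
\end{equation}
are twisted complexes over $\modbar{\B}{\B}$ and $\modbar{\A}{\A}$. The differentials not drawn are zero. Their convolutions are homotopy equivalent to $T^2$ and $C^2$, respectively. The same is true of any other twisted complexes with the same underlying complexes in $D(\bim{\B}{\B})$ and $D(\bim{\A}{\A})$.
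\end{theorem}

The versions for a left adjoint of $F$ follow by symmetry, see Cor.~\ref{cor-left}.

The proof in \cite{AL} writes $T^2$ as a twisted complex, maps it to \eqref{eq-first}, and contracts the cone of this map. It rests on a calculus of the homotopies by which the diagonal bimodule fails to be a strict unit \cite[\S\S3.3--3.4]{AL}, on tensor products of twisted complexes \cite[\S3.6]{AL}, and on the Rectangle and Extraction Lemmas \cite[\S2.5]{AL}. We replace all this by three observations.
\begin{enumerate}
\item Every map $FX\to\Id_\B$ is equal, on the chain level, to $\tr\circ Ff$ for a unique $f\colon X\to R$. So we can \emph{define} $R\tr$, and the homotopy in the second triangle identity, by the equations which \eqref{eq-first} asks them to satisfy.
\item The only obstruction to completing \eqref{eq-second} is a cycle $\Id_\A\to RF$. Up to homotopy, every such cycle extends along $\act$. Subtracting the extension from a first choice of $\xi$ removes the obstruction.
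\item Up to a shift, the convolution of \eqref{eq-first} is the cone of a map from $FRT[-1]$ to $T[-1]$. Such a map is determined by its composition with $T[-1]\to FR$, and this can be read off the middle differential. The map turns out to be the counit at $T[-1]$, up to sign. The argument for \eqref{eq-second} is dual.
\end{enumerate}

The uniqueness used in (3) is an idea of Anno and Logvinenko, and \cite{ALU} is the earlier work closest to ours. There it is used to show that all convolutions of a three-term complex $FG\to FR\to\Id$ are isomorphic. What we add is the identification of the unique map with the counit. We also use the splitting of $FRF$, which was exploited by Addington \cite{Add}. The correction in (2) is a version of the familiar way to make an adjunction coherent by changing one of its homotopies, see e.g.\ \cite[\S5]{BV}.

The definitions in \S\ref{sec-bar} and \S\ref{sec-adj} are those of \cite{AL}, or are equivalent to them. We prove the few properties we need, and no proof below relies on a result of \cite{AL} or \cite{ALU}. Our $\xi'$ and $\upsilon$ have the same form as in \cite{AL}. Our formulas for $\xi$ and $\nu$ are different, but the last sentence of Theorem~\ref{thm-main} covers both choices. We do not revisit the list of Postnikov systems in \cite[\S4.4]{AL}.

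\subsection{The layout of the paper}
In \S\ref{sec-prelim} we list the standard facts we use, and in \S\ref{sec-bar} we set up the bar category. The theorem is proved in \S\ref{sec-main}: the twisted complexes are built in \S\ref{sec-tw}, and their convolutions are found in \S\ref{sec-derived}. In \S\ref{sec-left} we treat left adjoints and, for completeness, the criterion for the existence of adjoints.

\section{Preliminaries}\label{sec-prelim}

We work over a field $k$, and $\A$, $\B$, $\C$ are small DG-categories. Identity morphisms are denoted by $1$. In formulas with elements we omit the Koszul signs.

\subsection{DG-modules and bimodules}
Modules are right modules. An $\A$-$\B$-bimodule $X$ gives a $\B$-module ${}_aX$ for each $a\in\A$ and a left $\A$-module $X_b$ for each $b\in\B$. It is \emph{$\B$-perfect} if all ${}_aX$ are compact in $D(\B)$, and \emph{$\A$-perfect} if all $X_b$ are compact in $D(\A^{\mathrm{opp}})$. We use two facts from \cite[\S\S3--5]{Kel}. The homotopy category of $h$-projective $\B$-modules is equivalent to $D(\B)$. The compact objects of $D(\B)$ form the smallest thick subcategory containing the representable modules ${}_b\B$.

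\subsection{Twisted complexes and their convolutions}\label{sec-conv}
A (one-sided) \emph{twisted complex} over a DG-category consists of finitely many objects $X_i$ and of maps $\delta_{ij}\colon X_i\to X_j$ of degree $i-j+1$, for $i<j$, such that
\begin{equation}\label{eq-mc}
(-1)^j d\delta_{ij}+\sum_{i<l<j}\delta_{lj}\circ\delta_{il}=0.
\end{equation}
The maps $\delta_{i,i+1}$ form its \emph{underlying complex} in the homotopy category. The \emph{convolution} of a twisted complex of bimodules is $\bigoplus X_i[-i]$, with $\sum\delta_{ij}$ added to its differential.

Suppose there are four terms, with underlying complex
$X_n\xrightarrow{f}X_{n+1}\xrightarrow{g}X_{n+2}\xrightarrow{h}X_{n+3}$.
The last two terms span a sub-bimodule of the convolution $K$, and the first two give the quotient. The connecting map is formed by the four $\delta_{ij}$ going from the first pair to the second, one of which is $g$. Thus in the derived category there are exact triangles
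\[
X_n\xrightarrow{f}X_{n+1}\xrightarrow{p}U\to X_n[1],\qquad
Z\xrightarrow{q}X_{n+2}\xrightarrow{h}X_{n+3}\to Z[1]
\]
and a map $j\colon U\to Z$ such that
\begin{equation}\label{eq-halves}
q\circ j\circ p=g,\qquad K\simeq\Cone(j)[-n-2].
\end{equation}

\subsection{The bar complex}\label{sec-barcx}
Let $\barA=\bigoplus_{n\ge0}\A\otimes_k\A[1]^{\otimes n}\otimes_k\A$ be the bar resolution of the diagonal bimodule. The augmentation $\tau\colon\barA\to\A$ and the deconcatenation $\Delta\colon\barA\to\barA\otimes_\A\barA$ make it a counital coassociative DG-coalgebra in $\A$-$\A$-bimodules, cf.\ \cite[\S6.6]{Kel}. We write $a_{(1)}\otimes a_{(2)}\otimes\cdots$ for the iterated coproducts of $a\in\barA$.

Since $k$ is a field, the filtration by $n$ gives the following standard facts. For a $\B$-module $E$ and an $\A$-$\B$-bimodule $X$, the maps
\[
E\otimes_\B\barB\xrightarrow{1\otimes\tau}E,\qquad
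\widetilde X:=\barA\otimes_\A X\otimes_\B\barB\xrightarrow{\tau\otimes1\otimes\tau}X
\]
are $h$-projective resolutions, and likewise for left modules. Moreover, $X\otimes_\B\barB\otimes_\B Y$ computes $X\Lotimes_\B Y$. We use nothing else about the bar complex.

\section{Bar category of bimodules}\label{sec-bar}

\subsection{The category $\modbar{\A}{\B}$}

\begin{defn}
The objects of $\modbar{\A}{\B}$ are the $\A$-$\B$-bimodules, and its morphism complexes are $\barhom(X,Y)=\Hom_{\bim{\A}{\B}}(\widetilde X,Y)$. For $f\in\barhom(X,Y)$ put
\[
\widetilde f=(1\otimes f\otimes1)(\Delta\otimes1\otimes\Delta)\colon\ \widetilde X\to\widetilde Y.
\]
The composition $g\circ f$ is the bimodule map $g\widetilde f$, and the identity of $X$ is $\tau\otimes1\otimes\tau$. A bimodule map $f\colon X\to Y$ gives the morphism $f(\tau\otimes1\otimes\tau)$, which we call \emph{strict} and also denote by $f$.
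\end{defn}

\begin{lemma}\label{lem-enh}
The assignment $X\mapsto\widetilde X$, $f\mapsto\widetilde f$ is a quasi-equivalence from $\modbar{\A}{\B}$ to the $h$-projective bimodules. Hence $H^0(\modbar{\A}{\B})\simeq D(\bim{\A}{\B})$, and strict quasi-isomorphisms are homotopy equivalences.
\end{lemma}

\begin{proof}
By the coalgebra axioms, $\modbar{\A}{\B}$ is a DG-category and the assignment is a DG-functor. On morphisms it is a section of the map $\Hom(\widetilde X,\widetilde Y)\to\Hom(\widetilde X,Y)$, which is a quasi-isomorphism as $\widetilde X$ is $h$-projective. If $X$ is $h$-projective, then $\widetilde X\to X$ is a homotopy equivalence. Finally, for a strict $f$ we have $\widetilde f=1\otimes f\otimes1$, which is a resolution of $f$.
\end{proof}

The convolution of a twisted complex over $\modbar{\A}{\B}$ is defined as that of its image under this functor. So \eqref{eq-halves} applies to it.

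\subsection{Composition of bimodules}
We write $X\colon\A\to\B$ for an $\A$-$\B$-bimodule and $\Id_\A$ for the diagonal bimodule. Given also $Y\colon\B\to\C$, put $YX=X\otimes_\B\barB\otimes_\B Y$. For morphisms $f\colon X\to X'$ and $g\colon Y\to Y'$ define $Yf\colon YX\to YX'$ and $gX\colon YX\to Y'X$ by
\begin{align*}
(Yf)(a\otimes x\otimes b\otimes y\otimes c)&=f(a\otimes x\otimes b_{(1)})\otimes b_{(2)}\otimes y\tau(c),\\
(gX)(a\otimes x\otimes b\otimes y\otimes c)&=\tau(a)x\otimes b_{(1)}\otimes g(b_{(2)}\otimes y\otimes c).
\end{align*}
From now on juxtaposition has this meaning, and it binds more tightly than $\circ$. Define closed morphisms of degree $0$
\begin{align*}
\lambda_X&\colon X\to\Id_\B X=X\otimes_\B\barB, & a\otimes x\otimes b&\mapsto\tau(a)x\otimes b,\\
\rho_X&\colon X\to X\Id_\A=\barA\otimes_\A X, & a\otimes x\otimes b&\mapsto a\otimes x\tau(b).
\end{align*}
Let $\alpha_X\colon\Id_\B X\to X$ and $\alpha'_X\colon X\Id_\A\to X$ be the strict quasi-isomorphisms given by $\tau$.

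\begin{lemma}\label{lem-bicat}
\begin{enumerate}
\item $Y(-)$ and $(-)X$ are DG-functors, juxtaposition is associative, and the interchange law $gX'\circ Yf=(-1)^{|f||g|}\,Y'f\circ gX$ holds.
\item $\lambda$ and $\rho$ are natural with respect to all morphisms, and
\[
\lambda_{YX}=\lambda_YX,\quad \rho_{YX}=Y\rho_X,\quad \rho_YX=Y\lambda_X,\quad
\alpha_X\circ\lambda_X=\alpha'_X\circ\rho_X=1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute the definitions and apply the coalgebra axioms. Both $Yf'\circ Yf$ and $Y(f'\circ f)$ give $f'(a_{(1)}\otimes f(a_{(2)}\otimes x\otimes b_{(1)})\otimes b_{(2)})\otimes b_{(3)}\otimes y\tau(c)$. Both sides of the interchange law give $f(a\otimes x\otimes b_{(1)})\otimes b_{(2)}\otimes g(b_{(3)}\otimes y\otimes c)$. Both $\lambda_{X'}\circ f$ and $\Id_\B f\circ\lambda_X$ give $f(a\otimes x\otimes b_{(1)})\otimes b_{(2)}$. Both $\rho_YX$ and $Y\lambda_X$ are the strict map $1\otimes\Delta\otimes1$. The other assertions are mirror images of these or are immediate.
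\end{proof}

Thus $\lambda$ and $\rho$ are homotopy equivalences, and the categories $D(\bim{\A}{\B})$ form a bicategory with these as its unit isomorphisms. On strict morphisms $Y(-)$ and $(-)X$ are the ordinary tensor products. So composition in this bicategory is the derived tensor product, and it is exact in each variable.

For $X=\Id_\A$ we have $\alpha_X=\alpha'_X$, so $\lambda_X$ and $\rho_X$ are homotopic. We fix $\pi\colon\Id_\A\to\Id_\A\Id_\A$ of degree $-1$ with
\[
d\pi=\lambda_{\Id_\A}-\rho_{\Id_\A}.
\]
Any choice will do, e.g.\ the one in \cite[\S3.3]{AL} which splices two words of $\barA$ into one.

\subsection{Dualisation}
Fix $F=M\colon\A\to\B$ and put $P=M\otimes_\B\barB$. For $Y\colon\C\to\B$ put $H(Y)=\Hom_\B(P,Y)\colon\C\to\A$. The dual of $M$ over $\B$ is $R=H(\Id_\B)$.

For $X\colon\C\to\A$ we have $\widetilde{FX}=\widetilde X\otimes_\A P$, and for $f\colon X'\to X$ we have $\widetilde{Ff}=\widetilde f\otimes1$. The ordinary Tensor-Hom adjunction is therefore an isomorphism of complexes
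\begin{equation}\label{eq-flat}
\barhom(FX,Y)\xrightarrow{\ \sim\ }\barhom(X,H(Y)),\quad g\mapsto g^\flat,
\qquad\text{with}\quad (g\circ Ff)^\flat=g^\flat\circ f.
\end{equation}
We denote its inverse by $f\mapsto f^\sharp$. The counit $\tr$ is the evaluation map $t=(1_R)^\sharp\colon FR\to\Id_\B$. By \eqref{eq-flat}, for all $f\colon X\to R$ and $g\colon FX\to\Id_\B$,
\begin{equation}\label{eq-univ}
(t\circ Ff)^\flat=f,\qquad t\circ F(g^\flat)=g.
\end{equation}
Put $e=\alpha_F\circ tF\colon FRF\to F$ and $\eta=e^\flat\colon RF\to H(F)$.

\begin{lemma}\label{lem-eta}
If $M$ is $\B$-perfect, then $\eta$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By the definitions, $\eta$ is the strict map
\[
M\otimes_\B\barB\otimes_\B\Hom_\B(P,\B)\to\Hom_\B(P,M),\qquad
x\otimes b\otimes\varphi\mapsto x\,\tau(b)\,\varphi(-).
\]
This formula makes sense, and is natural, with any $\B$-module in place of $P$. The modules for which it gives a quasi-isomorphism form a thick subcategory of the homotopy category. This subcategory contains the representable modules, since $M\otimes_\B\barB\to M$ is a quasi-isomorphism. It therefore contains each ${}_aP$, which is $h$-projective and perfect. Now apply Lemma~\ref{lem-enh}.
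\end{proof}

\section{Homotopy adjunction for tensor functors}\label{sec-main}

Until \S\ref{sec-left} we assume that $M$ is $\B$-perfect.

\subsection{Homotopy adjunction}\label{sec-adj}
Fix a homotopy inverse $\zeta$ of $\eta$ and homotopies $\omega$, $\omega'$ with
\[
d\omega=\eta\circ\zeta-1,\qquad d\omega'=1-\zeta\circ\eta.
\]
Let $w=(\alpha'_F)^\flat\colon\Id_\A\to H(F)$ be the action of $\A$ on $M$. The unit $\act$ is $i=\zeta\circ w\colon\Id_\A\to RF$.

\begin{defn}
Define closed maps of degree $0$
\[
u=Fi\circ\rho_F\colon F\to FRF,\quad
v=iR\circ\lambda_R\colon R\to RFR,\quad
m=(t\circ eR)^\flat\colon RFR\to R,
\]
and maps of degree $-1$
\[
\chi=(\omega\circ w)^\sharp\circ\rho_F\colon F\to F,\qquad
\chi'=(t\circ\chi R)^\flat\colon R\to R.
\]
\end{defn}

The maps $u,v,e,m$ are the ones denoted in \cite{AL} by $F\act$, $\act R$, $\tr F$, $R\tr$. (There $R\tr$ is given by a composition formula and is shown to satisfy the first equation in \eqref{eq-key} below, which characterises $m$.) By Lemma~\ref{lem-bicat} we have $uR=Fv$. The labels in \eqref{eq-first} and \eqref{eq-second} stand for
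\begin{gather*}
F\act R=uR=Fv,\qquad FR\tr-\tr FR=Fm-eR,\\
\act RF-RF\act=vF-Ru,\qquad R\tr F=mF.
\end{gather*}
By \eqref{eq-univ}, the definitions of $m$ and $\chi'$ say that
\begin{equation}\label{eq-key}
t\circ Fm=t\circ eR,\qquad t\circ F\chi'=t\circ\chi R.
\end{equation}

\begin{prps}\label{prp-adj}
We have
\begin{equation}\label{eq-tri}
e\circ u=1+d\chi,\qquad m\circ v=1+d\chi'.
\end{equation}
In the bicategory of derived categories of bimodules, $F$ is left adjoint to $R$ with unit $i$ and counit $t$. With the unit isomorphisms suppressed, $u,v,e,m$ become $Fi$, $iR$, $tF$, $Rt$.
\end{prps}

\begin{proof}
We have $(e\circ Fi)^\flat=\eta\circ\zeta\circ w=w+d(\omega\circ w)$. Applying $\sharp$ and composing with $\rho_F$ gives the first equation. Hence
\[
t\circ F(m\circ v)=t\circ eR\circ uR=t+d(t\circ\chi R),
\]
and applying $\flat$ gives the second.

In the bicategory $u,v,e$ are $Fi$, $iR$, $tF$ by definition. The interchange law gives $t\circ FRt=t\circ tFR=t\circ Fm$ there, so $m=Rt$ by \eqref{eq-univ}. Thus \eqref{eq-tri} gives the triangle identities.
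\end{proof}

\subsection{Canonical twisted complexes}\label{sec-tw}
Write $\mu=mF\colon RFRF\to RF$. By \eqref{eq-tri} we have $\mu\circ vF=1+d(\chi'F)$. We need the same for $Ru$.

\begin{lemma}\label{lem-y}
The map $y=\zeta\circ(\chi\circ e)^\flat+\omega'\circ(\mu\circ Ru-1)$ satisfies $dy=\mu\circ Ru-1$.
\end{lemma}

\begin{proof}
By \eqref{eq-key} we have $e\circ F\mu=\alpha_F\circ(t\circ Fm)F=e\circ eRF$. By the interchange law and the naturality of $\rho$ we have $eRF\circ FRu=u\circ e$. So
\[
e\circ F(\mu\circ Ru)=e\circ u\circ e=e+d(\chi\circ e).
\]
Applying $\flat$ gives $\eta\circ(\mu\circ Ru-1)=d(\chi\circ e)^\flat$. The claim follows from $\zeta\circ\eta+d\omega'=1$.
\end{proof}

For $h\colon\Id_\A\to RF$ of any degree put
\begin{align*}
i*h&=iRF\circ\Id_\A h=RFh\circ i\Id_\A\colon\ \Id_\A\Id_\A\to RFRF,\\
\hat h&=\mu\circ RFh\circ\rho_{RF}\colon\ RF\to RF.
\end{align*}
The naturality of $\lambda$ and $\rho$ gives
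\begin{equation}\label{eq-pi}
(i*h)\circ d\pi=vF\circ h-RFh\circ\rho_{RF}\circ i.
\end{equation}

\begin{defn}
Put
\[
\xi'=F\chi'-\chi R,\qquad \upsilon=(i*i)\circ\pi.
\]
Put $\xi_0=\chi'F-y$ and $o=\xi_0\circ i-\mu\circ\upsilon\colon\Id_\A\to RF$, and set
\[
\xi=\xi_0-\hat o,\qquad \nu=-\mu\circ(i*o)\circ\pi-\chi'F\circ o.
\]
\end{defn}

\begin{theorem}\label{thm-lift}
With these maps, \eqref{eq-first} and \eqref{eq-second} are twisted complexes.
\end{theorem}

\begin{proof}
For \eqref{eq-first}, the equations \eqref{eq-mc} read
\[
t\circ(Fm-eR)=0,\qquad t\circ\xi'=0,\qquad d\xi'=(Fm-eR)\circ uR.
\]
The first two are \eqref{eq-key}. The third follows from \eqref{eq-tri}, since $uR=Fv$.

For \eqref{eq-second}, they read
\[
d\upsilon=(vF-Ru)\circ i,\qquad d\xi=\mu\circ(vF-Ru),\qquad d\nu=\xi\circ i-\mu\circ\upsilon.
\]
The first is \eqref{eq-pi} for $h=i$. By Lemma~\ref{lem-y}, the second holds with $\xi_0$ in place of $\xi$. Together these show that $o$ is closed. Then $\hat o$ is closed, so the second equation holds for $\xi$ too. Finally, $o$ has degree $-1$, so \eqref{eq-pi} for $h=o$ gives
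\begin{align*}
d\nu&=\mu\circ(i*o)\circ d\pi-d(\chi'F)\circ o
=\bigl(\mu\circ vF-d(\chi'F)\bigr)\circ o-\hat o\circ i\\
&=o-\hat o\circ i=\xi\circ i-\mu\circ\upsilon.\qedhere
\end{align*}
\end{proof}

\subsection{Derived category perspective}\label{sec-derived}
In the next lemma only, $F$ and $R$ are arbitrary exact functors. Two morphisms are called isomorphic if they differ by isomorphisms of their sources and targets.

\begin{lemma}\label{lem-cone}
Let $F\colon\mathcal S\to\mathcal T$ and $R\colon\mathcal T\to\mathcal S$ be exact functors between triangulated categories. Let $F$ be left adjoint to $R$, with unit $i$ and counit $t$.
\begin{enumerate}
\item For $X\in\mathcal T$ take exact triangles
\[
FRX\xrightarrow{Fi_{RX}}FRFRX\xrightarrow{p}U\to,\qquad
Z\xrightarrow{q}FRX\xrightarrow{t_X}X\to.
\]
Any $j\colon U\to Z$ with $q\circ j\circ p=FRt_X-t_{FRX}$ is isomorphic to $t_Z\colon FRZ\to Z$.
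\item For $X\in\mathcal S$ take exact triangles
\[
X\xrightarrow{i_X}RFX\xrightarrow{p}U\to,\qquad
Z\xrightarrow{q}RFRFX\xrightarrow{Rt_{FX}}RFX\to.
\]
Any $j\colon U\to Z$ with $q\circ j\circ p=i_{RFX}-RFi_X$ is isomorphic to $i_U\colon U\to RFU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $Rt_X$ has the section $i_{RX}$. So $R$ takes the second triangle to a split one, and
\[
(i_{RX},\,Rq)\colon RX\oplus RZ\to RFRX
\]
is an isomorphism. Applying $F$, we see that $\sigma=p\circ FRq\colon FRZ\to U$ is an isomorphism. Since $t_X\circ q=0$ and $t$ is natural,
\[
q\circ j\circ\sigma=(FRt_X-t_{FRX})\circ FRq=-q\circ t_Z.
\]
As $Rq$ is a monomorphism, the adjunction shows that $q\circ(-)$ is injective on $\Hom(FRZ,Z)\simeq\Hom(RZ,RZ)$. Hence $j\circ\sigma=-t_Z$.

(2) Apply (1) to $-j$ and to the adjunction between the opposite categories, in which $R$ is the left adjoint and $i$ is the counit.
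\end{proof}

\begin{theorem}\label{thm-conv}
Let $K$ be the convolution of a twisted complex whose underlying complex, with its degrees, is that of \eqref{eq-first}. Then $K\simeq T^2$ in $D(\bim{\B}{\B})$. For \eqref{eq-second} in place of \eqref{eq-first}, we have $K\simeq C^2$ in $D(\bim{\A}{\A})$.
\end{theorem}

\begin{proof}
By Prop.~\ref{prp-adj}, for any $\C$ the exact functors $F(-)$ and $R(-)$ are adjoint between $D(\bim{\C}{\A})$ and $D(\bim{\C}{\B})$, with unit $iX$ and counit $tX$.

For \eqref{eq-first}, take $\C=\B$ and $X=\Id_\B$. Then \eqref{eq-halves} with $n=-3$ gives a map $j$ as in Lemma~\ref{lem-cone}(1), with $Z\simeq T[-1]$. Since $(-)Z$ is exact,
\[
K\simeq\Cone(j)[1]\simeq\Cone(tZ)[1]\simeq TZ[1]\simeq T^2.
\]

For \eqref{eq-second}, take $\C=\A$ and $X=\Id_\A$. Then \eqref{eq-halves} with $n=0$ gives a map $j$ as in Lemma~\ref{lem-cone}(2), with $U\simeq C[1]$. Since $(-)U$ is exact,
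\[
K\simeq\Cone(j)[-2]\simeq\Cone(iU)[-2]\simeq UU[-2]\simeq C^2.\qedhere
\]
\end{proof}

By Lemma~\ref{lem-enh}, these isomorphisms are homotopy equivalences in the bar categories. This completes the proof of Theorem~\ref{thm-main}. Adjoints are unique, so up to isomorphism the two convolutions depend only on the class of $M$ in $D(\bim{\A}{\B})$.

\subsection{Left adjoints and tensor functors}\label{sec-left}
Let $L=\Hom_{\A^{\mathrm{opp}}}(\barA\otimes_\A M,\A)$ be the dual of $M$ over $\A$.

\begin{cor}\label{cor-left}
If $M$ is $\A$-perfect, then $L$ is left adjoint to $F$, and
\begin{gather*}
LF\xrightarrow{L\act F}LFLF\xrightarrow{\tr LF-LF\tr}LF\xrightarrow{\tr}\underset{\degzero}{\Id_\A},\\
\underset{\degzero}{\Id_\B}\xrightarrow{\act}FL\xrightarrow{FL\act-\act FL}FLFL\xrightarrow{F\tr L}FL
\end{gather*}
extend to twisted complexes of the shapes \eqref{eq-first} and \eqref{eq-second}. The convolutions of these, and of all other lifts, are $C'^2$ and $T'^2$, where
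\[
C'=\Cone\bigl(LF\xrightarrow{\tr}\Id_\A\bigr),\qquad
T'=\Cone\bigl(\Id_\B\xrightarrow{\act}FL\bigr)[-1].
\]
\end{cor}

\begin{proof}
The properties listed in \S\ref{sec-barcx} are left-right symmetric. So we may apply everything above to $M$ viewed as a $\B^{\mathrm{opp}}$-$\A^{\mathrm{opp}}$-bimodule. This reverses the order of juxtaposition, keeps the direction of morphisms, exchanges $\lambda$ with $\rho$, and replaces $R$ by $L$.
\end{proof}

We end with the criterion \cite[Theorem 1.1]{AL}, which says when the hypotheses on $M$ hold. The argument is the standard one.

\begin{prps}
Let $M$ be any $\A$-$\B$-bimodule and let $f=(-)\Lotimes_\A M\colon D(\A)\to D(\B)$.
\begin{enumerate}
\item The following are equivalent: \textup{(a)} the right adjoint of $f$ preserves direct sums; \textup{(b)} $f$ preserves compact objects; \textup{(c)} $M$ is $\B$-perfect; \textup{(d)} $(-)\Lotimes_\B R$ is right adjoint to $f$.
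\item The following are equivalent: \textup{(a)} $f$ has a left adjoint $l$; \textup{(b)} $l$ exists and preserves compact objects; \textup{(c)} $M$ is $\A$-perfect; \textup{(d)} $(-)\Lotimes_\B L$ is left adjoint to $f$.
\end{enumerate}
\end{prps}

\begin{proof}
In both parts (a) implies (b), because a functor whose right adjoint preserves direct sums preserves compact objects. By Prop.~\ref{prp-adj} and Cor.~\ref{cor-left}, (c) implies (d), and clearly (d) implies (a). In (1), (b) implies (c) since $f({}_a\A)\simeq{}_aM$.

Assume (2b). Let $N=l({}_b\B)$, which is perfect, and let $N^\vee$ be its derived dual. Naturally in $E\in D(\A)$,
\[
H^0(E\Lotimes_\A N^\vee)\simeq\Hom(N,E)\simeq\Hom({}_b\B,fE)\simeq H^0(E\Lotimes_\A M_b).
\]
By the Yoneda lemma this isomorphism is induced by an element of $H^0(N\Lotimes_\A M_b)\simeq\Hom(N^\vee,M_b)$. Taking for $E$ the shifts of representable modules shows that this map $N^\vee\to M_b$ is an isomorphism. So $M_b$ is perfect.
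\end{proof}

\begin{thebibliography}{ALU}

\bibitem[Add]{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016), 223--260; arXiv:1112.0487.

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Bar category of modules and homotopy adjunction for tensor functors}, Int. Math. Res. Not. (2021), no.~2, 1353--1462; arXiv:1612.09530.

\bibitem[ALP]{ALP} R.~Anno and T.~Logvinenko, \emph{$\mathbb{P}^n$-functors}, arXiv:1905.05740.

\bibitem[ALU]{ALU} R.~Anno and T.~Logvinenko, \emph{On uniqueness of $\mathbb{P}$-twists}, arXiv:1711.06649.

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. \textbf{181} (1990), 669--683.

\bibitem[BV]{BV} K.~Bar and J.~Vicary, \emph{Data structures for quasistrict higher categories}, arXiv:1610.06908.

\bibitem[HT]{HT} D.~Huybrechts and R.~Thomas, \emph{$\mathbb{P}$-objects and autoequivalences of derived categories}, Math. Res. Lett. \textbf{13} (2006), 87--98.

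\bibitem[Kel]{Kel} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[To\"e]{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\end{thebibliography}

\end{document}
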